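\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\title{Short proofs of the low-degree estimation thresholds\\ in planted hypergraphs and sparse tensor PCA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Sohn (2026) determined when polynomials of low degree can locate a dense subhypergraph planted in a random hypergraph. They found a sharp threshold for planted sets larger than $\sqrt n$, and the log-density threshold for smaller ones. We give short, self-contained proofs of both theorems, lower and upper bounds included, and of the companion theorem for sparse tensor PCA. The sharp threshold is obtained under weaker hypotheses.

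Three arguments do the work. Connected hypergraphs are counted by unfolding them into hypertrees. Conditioning on the absence of dense subgraphs is replaced by multiplication with one explicit polynomial. The second moment of the tree estimator is computed by Parseval's identity given the planted set, so that overlapping pairs of trees need not be classified.
\end{abstract}

\section{Introduction}

In many planted problems the signal can be recovered in principle well before any known efficient method recovers it. We consider two such problems. In both, $r\ge2$ is fixed, the signal $\theta\in\{0,1\}^n$ has i.i.d.\ $\mathrm{Ber}(\rho)$ entries with $0<\rho<1$, and $S=\{i:\theta_i=1\}$ is the planted set.

\begin{itemize}
\item \textbf{Planted dense subhypergraph}: Let $0<q_0<q_1\le1$. Given $\theta$, the variables $Y_e$, indexed by the $r$-subsets $e$ of $[n]$, are independent. They are $\mathrm{Ber}(q_1)$ if $e\subseteq S$ and $\mathrm{Ber}(q_0)$ otherwise. We put $\lambda=(q_1-q_0)/\sqrt{q_0(1-q_0)}$.
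\item \textbf{Sparse tensor PCA}: Let $\lambda\ge0$, and let $W$ be an order-$r$ tensor of independent standard Gaussians. The observation is the symmetric tensor with entries
\[
Y_{i_1,\dots,i_r}=\lambda\theta_{i_1}\cdots\theta_{i_r}+\frac1{\sqrt{r!}}\sum_{\pi\in S_r}W_{i_{\pi(1)},\dots,i_{\pi(r)}}.
\]
\end{itemize}

Sohn and Wein~\cite{SW25} found the sharp low-degree threshold of these models for $r=2$. Fu and Sohn~\cite{FS26} extended it to every $r$, and settled the case of small planted sets, which had been open even for graphs. Their proofs rest on a delicate enumeration of connected hypergraphs, a recursively defined solution of a conditioned linear system, and an analysis of how two hypertrees can overlap. We show that each of these steps can be avoided.

\subsection{Low-degree estimation framework}

Following Schramm and Wein~\cite{SW22}, we estimate $\theta_1$ by a polynomial $f(Y)$ of degree at most $D$, and set
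\[
\Corr_{\le D}=\sup_{\deg f\le D}\frac{\E[\theta_1f(Y)]}{\sqrt{\rho\,\E[f(Y)^2]}}.
\]
Optimizing over the scale of $f$ shows that the least mean squared error is $\MMSE_{\le D}=\rho(1-\Corr_{\le D}^2)$. Thus $\Corr_{\le D}=o(1)$ means that degree $D$ is asymptotically no better than a constant guess, and $\Corr_{\le D}=1-o(1)$ means that it recovers $\theta_1$ almost perfectly. See~\cite{Wein25} for the relation between degree and running time.

\subsection{Our contributions}

Throughout the paper,
\[
s=r-1,\qquad \kappa=\frac{\eu}{(r-2)!},\qquad \SNR=\kappa\,(n\rho^2)^s\lambda^2 .
\]
The main theorem of~\cite{FS26} places the transition at $\SNR=1$. We prove it as Theorem~\ref{thm:large}, with an absolute constant in the lower bound and a wider range of parameters in the upper bound. We also prove their theorem on small planted sets (Theorem~\ref{thm:small}) and their theorem on sparse tensor PCA (Theorem~\ref{thm:pca}). No result of~\cite{FS26} or~\cite{SW25} is assumed. We do not revisit the two remaining results of~\cite{FS26}, on tensor PCA with a general prior and on the color-coding algorithm.

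\section{Main results}

\subsection{Planted dense subhypergraph}

\begin{theorem}\label{thm:large}
The following hold in the planted dense subhypergraph model.
\begin{itemize}
\item[(a)] If
\begin{equation}\label{eq:sub}
\kappa\lambda^2\Big(\frac{n\rho^2}{1-\rho}+sD\Big)^s\le1,
\end{equation}
then $\Corr_{\le D}\le2\sqrt{\rho/(1-\rho)}$.
\item[(b)] Fix $\eps>0$. Suppose that $\SNR\ge1+\eps$ and that, as $n\to\infty$,
\[
\rho=o(1),\qquad n\rho=\omega\big(\log^5(1/\rho)\big),\qquad n^sq_0=\omega\big(\log^{6s}(1/\rho)\big).
\]
Then $\Corr_{\le C\log(1/\rho)}=1-o(1)$ for a constant $C=C(\eps)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:small}
Let $\rho=n^{\xi-1}$, $q_1=n^{-a}$ and $q_0=n^{-b}$, where $0<\xi\le1/2$ and $0<a<b$ are fixed. There are $C,\delta_1,\delta_2>0$, depending only on $r,a,b,\xi$, for which the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)] If $a>b\xi$ and $D\le n^{\delta_1}$, then $\Corr_{\le D}\le Cn^{-\delta_2}$.
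\item[(b)] If $a<b\xi$ and $b<r-1$, then $\Corr_{\le C}=1-o(1)$.
\end{itemize}
\end{theorem}

\paragraph{Discussion}
Theorem~\ref{thm:small} is the statement in~\cite{FS26}, and Theorem~\ref{thm:large} implies the corresponding statement there. For (a), Fu and Sohn assume $\SNR/(1-\rho)^s\le1-\eps$ and $D^s\le1/(C\lambda^2)$. The $s$-th root of the left side of~\eqref{eq:sub} is then at most $(1-\eps)^{1/s}+s(\kappa/C)^{1/s}$, which is below $1$ once $C=C(\eps,r)$ is large. For (b), they assume
\[
\rho=o(\log^{-6s-3}n),\qquad n\rho=\omega(\log^{6+3/s}n),\qquad n^sq_0=\omega(\log^{12s+6}n),
\]
and obtain degree $C\log n$. These conditions give $\log(1/\rho)\le\log n$, and hence imply ours.

Before~\cite{FS26}, Luo and Zhang~\cite{LZ22} had located the threshold for $\rho\ge n^{-1/2}$ at the level of exponents. The curve $a=b\xi$ goes back to the algorithm of Bhaskara et al.~\cite{BCCFV}. Dhawan, Mao and Wein~\cite{DMW} proved that it is the low-degree threshold for detection, and the question for estimation was posed in~\cite{SW22,SW25}.

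\subsection{Sparse tensor PCA}

\begin{theorem}\label{thm:pca}
Both parts of Theorem~\ref{thm:large} hold for sparse tensor PCA, with the condition on $q_0$ omitted.
\end{theorem}

\paragraph{Discussion}
The comparison above shows that this contains the result of~\cite{FS26} for the model. For $r=2$ the threshold is attained by the message passing algorithm of Hajek, Wu and Xu~\cite{HWX}. Its value for $r\ge3$ was predicted by Corinzia et al.~\cite{CPSB}.

\section{Proof techniques}\label{sec:tech}

\noindent\textbf{Notations}
A \emph{graph} is a set $\alpha$ of $r$-subsets, called edges, and a subgraph is a subset of $\alpha$. We write $V(\alpha)$ for the union of the edges, and put $V_1(\alpha)=V(\alpha)\cup\{1\}$ and $v(\alpha)=|V(\alpha)\setminus\{1\}|$. A graph is \emph{rooted} if it is empty, or if it is connected and contains vertex $1$. Let $\cR_D$ be the set of rooted graphs on $[n]$ with at most $D$ edges. Let $\alpha_\circ$ be the component of vertex $1$ in $\alpha$, which is empty if $1\notin V(\alpha)$.

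A \emph{forest} on a vertex set is a graph whose vertex--edge incidence graph has no cycle; isolated vertices are allowed. A forest with $k$ vertices and $j$ edges has $k-sj$ components. A \emph{tree} is a connected forest.

We write $K_S$ for the set of edges inside $S$, $\theta^A=\prod_{i\in A}\theta_i$, $\E_\theta$ for expectation given $\theta$, and $(m)_k=m(m-1)\cdots(m-k+1)$. In the hypergraph model let
\[
\chi_e=\frac{Y_e-q_0}{\sqrt{q_0(1-q_0)}},\qquad \chi_\alpha=\prod_{e\in\alpha}\chi_e .
\]
The $\chi_\alpha$ with $|\alpha|\le D$ span the polynomials of degree at most $D$. Since $\E_\theta\chi_\alpha=\lambda^{|\alpha|}\theta^{V(\alpha)}$,
\begin{equation}\label{eq:c}
c_\alpha:=\E[\theta_1\chi_\alpha]=\lambda^{|\alpha|}\rho^{v(\alpha)+1}=c_{\alpha_\circ}\,\E\chi_{\alpha\setminus\alpha_\circ}.
\end{equation}

\subsection{Dual certificates}

Call a random variable $u$ a \emph{certificate} if $\E[u\chi_\alpha]=c_\alpha$ whenever $|\alpha|\le D$. Then $\E[\theta_1f]=\E[uf]$ for every $f$ of degree at most $D$, so Cauchy--Schwarz gives
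\begin{equation}\label{eq:dual}
\Corr_{\le D}^2\le\E[u^2]/\rho .
\end{equation}
This is the duality of~\cite{SW25}, written for random variables as in~\cite{FJSW,Li26}.

For Theorem~\ref{thm:large}-(a) we use the certificate of~\cite{SW25,FS26}. We verify it directly in closed form; the identity behind that form appears in~\cite{FS26}. The new step is the bound on its norm, which comes from unfolding (Lemma~\ref{lem:unfold}).

For small planted sets, dense graphs make that norm too large. The remedy in~\cite{DMW,FS26} is to condition on their absence from the planted graph. This couples the components of $\alpha$, and leads in~\cite{FS26} to a recursion over unions of components. We keep the notion of density from those papers, but use a polynomial $U$ in place of the indicator of the good event. It deletes exactly the moments of graphs with a dense subgraph and changes no other moment, so the factorization~\eqref{eq:c} survives.

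\subsection{Two counting facts}

The first is Cayley's formula for hyperforests, which goes back to Selivanov; see~\cite{Lavault} and~\cite[Lemma 6.1]{BR16}. Appendix~\ref{app} recalls the short proof.

\begin{lemma}\label{lem:forest}
Let $A$ and $X$ be disjoint sets with $|A|=t\ge1$ and $|X|=sj$. The number of forests on $A\cup X$ with exactly one vertex of $A$ in each component is $(sj)!\,\Phi(t,j)$, where
\[
\Phi(t,j)=\frac{t\,(t+sj)^{j-1}}{j!\,s!^{\,j}}.
\]
For $j\ge1$ we have $\Phi(t,j)\le(2\pi)^{-1/2}\,t\,\eu^{t}\,j^{-3/2}\kappa^j$.
\end{lemma}

The second is that, for $w\ge0$,
\begin{equation}\label{eq:maps}
\sum_{\phi:[d]\to[n]}w^{|\phi([d])\setminus\{1\}|}\le(nw+d)^d .
\end{equation}
To see this, choose the values of $\phi$ in turn. Each is either new, with at most $n$ choices of weight $w$, or equal to $1$ or to an earlier value, with at most $d$ choices of weight $1$.

\subsection*{Organization}
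Section~\ref{sec:lower} proves the lower bounds for hypergraphs, and Section~\ref{sec:pca} makes the changes needed for Gaussian noise. Section~\ref{sec:upper} proves the upper bounds. Theorem~\ref{thm:large} needs only Sections~\ref{sec:lower-large} and~\ref{sec:upper-large}.

\section{Planted dense subhypergraph}\label{sec:lower}

\subsection{Large planted dense subhypergraph}\label{sec:lower-large}

For a rooted graph $\beta$, let $A_\beta$ be the event that $S\cap V_1(\beta)=\emptyset$, and put
\[
u_\beta=\chi_\beta\,\one_{A_\beta}/\Pb(A_\beta),\qquad \Pb(A_\beta)=(1-\rho)^{v(\beta)+1}.
\]
The next lemma carries a factor $U$ for later use. In this subsection $U=1$.

\begin{lemma}\label{lem:select}
Let $U$ be a function of $\theta$ and $(Y_e)_{e\in K_S}$. For rooted $\beta,\beta'$ and any $\alpha$,
\[
\E[Uu_\beta\chi_\alpha]=\one_{\beta=\alpha_\circ}\,\E[U\chi_{\alpha\setminus\beta}\mid A_\beta],
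\qquad
\E[U^2u_\beta u_{\beta'}]=\one_{\beta=\beta'}\,\frac{\E[U^2\mid A_\beta]}{\Pb(A_\beta)} .
\]
\end{lemma}

\begin{proof}
Fix $\theta\in A_\beta$. If $e$ meets $V_1(\beta)$, then $\chi_e$ has mean $0$ and variance $1$, and is independent of $U$ and the other edges. So $\E_\theta[U\chi_\beta\chi_\alpha]$ vanishes unless the edges of $\alpha$ that meet $V_1(\beta)$ are exactly those of $\beta$. This condition says $\beta=\alpha_\circ$, and the expectation is then $\E_\theta[U\chi_{\alpha\setminus\beta}]$. Similarly, on $A_\beta\cap A_{\beta'}$, an edge of $\beta\triangle\beta'$ contributes an independent centered factor to $U^2\chi_\beta\chi_{\beta'}$. If $\beta=\beta'$, each edge of $\beta$ contributes the factor $1$.
\end{proof}

\begin{lemma}[Unfolding]\label{lem:unfold}
For $w\ge0$ and $j\ge1$,
\[
\sum_{\beta\text{ rooted},\ |\beta|=j}w^{v(\beta)}\le\Phi(1,j)\,(nw+sj)^{sj}.
\]
\end{lemma}

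\begin{proof}
Consider pairs $(T,\phi)$, where $T$ is a tree on $\{0\}\cup[sj]$ and $\phi:\{0\}\cup[sj]\to[n]$ has $\phi(0)=1$. Say that the pair \emph{covers} $\beta$ if $\phi$ maps the edges of $T$ bijectively onto those of $\beta$. In that case $v(\beta)=|\phi([sj])\setminus\{1\}|$.

Every rooted $\beta$ with $j$ edges has a cover. List its edges so that each contains vertex $1$ or a vertex of an earlier edge. For each edge in turn, attach an edge to $T$ at a preimage of that vertex, and map its $s$ fresh vertices to the other $s$ vertices of the edge.

Permuting $[sj]$ turns this cover into $(sj)!$ different covers. Indeed, a permutation that preserves $(T,\phi)$ fixes each edge of $T$, because the edges have distinct images. It then fixes each vertex, because $\phi$ is injective on each edge.

A pair covers at most one $\beta$. There are $(sj)!\,\Phi(1,j)$ trees $T$, and~\eqref{eq:maps} bounds the sum over $\phi$.
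\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}-(a)]
Let $u=\sum_{\beta\in\cR_D}c_\beta u_\beta$. The variable $\chi_{\alpha\setminus\alpha_\circ}$ is independent of $A_{\alpha_\circ}$, so Lemma~\ref{lem:select} and~\eqref{eq:c} show that $u$ is a certificate. Put $w=\rho^2/(1-\rho)$. The $u_\beta$ are orthogonal, so
\[
\Corr_{\le D}^2\le\frac{\E[u^2]}\rho=\frac\rho{1-\rho}\sum_{\beta\in\cR_D}\lambda^{2|\beta|}w^{v(\beta)}
\le\frac\rho{1-\rho}\sum_{j=0}^D\Phi(1,j)\big(\lambda^2(nw+sD)^s\big)^j .
\]
By~\eqref{eq:sub} and Lemma~\ref{lem:forest}, the last sum is at most $1+\eu(2\pi)^{-1/2}\sum_{j\ge1}j^{-3/2}<4$.
\end{proof}

\subsection{Small planted dense subhypergraph}

Assume the hypotheses of Theorem~\ref{thm:small}-(a), with $n$ so large that $\rho,q_1\le1/2$. At $d=\xi/a$ we have $(2\xi-1)/d+b-2a=b-a/\xi<0$. We can therefore fix $d$ slightly larger than $\xi/a$, and $\eta>0$, such that
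\begin{equation}\label{eq:d}
\xi/d-a\le-2\eta,\qquad (2\xi-1)/d+b-2a\le-2\eta .
\end{equation}
Call $\gamma$ \emph{dense} if $h(\gamma):=|\gamma|-d\,|V(\gamma)|>0$. Let $g(\alpha)=1$ if $\alpha$ has no dense subgraph, and $g(\alpha)=0$ otherwise. Since $h$ is additive over vertex-disjoint unions,
\begin{equation}\label{eq:gmult}
g(\alpha)=g(\alpha_\circ)\,g(\alpha\setminus\alpha_\circ).
\end{equation}
By M\"obius inversion, $g(\alpha)=\sum_{\gamma\subseteq\alpha}\mu(\gamma)$, where $\mu(\gamma)=\sum_{\beta\subseteq\gamma}(-1)^{|\gamma\setminus\beta|}g(\beta)$. Note that $\mu(\emptyset)=1$ and $|\mu(\gamma)|\le2^{|\gamma|}$.

\begin{lemma}\label{lem:mu}
If $\gamma\ne\emptyset$ and $\mu(\gamma)\ne0$, then $\gamma$ is dense.
\end{lemma}

\begin{proof}
Suppose that an edge $e\in\gamma$ lies in no minimal dense subgraph of $\gamma$. Then $g(\beta\cup\{e\})=g(\beta)$ for all $\beta\subseteq\gamma$, and the terms of $\mu(\gamma)$ cancel in pairs. Hence $\gamma$ is a union of minimal dense graphs.

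Such a union is dense, by induction on the number of graphs. Indeed, let $\beta$ be dense, and let $\beta'\not\subseteq\beta$ be minimal dense. Then $h(\beta\cap\beta')\le0$. As $V(\beta\cap\beta')\subseteq V(\beta)\cap V(\beta')$, we get
\[
h(\beta\cup\beta')\ge h(\beta)+h(\beta')-h(\beta\cap\beta')>0.\qedhere
\]
\end{proof}

Define
\[
\psi_e=\theta^e\,\frac{(q_1-q_0)(Y_e-q_1)}{q_1(1-q_1)},\qquad
U=\sum_{|\gamma|\le D}\mu(\gamma)\prod_{e\in\gamma}\psi_e,\qquad
\Delta=\sum_{\gamma\text{ dense},\ |\gamma|\le D}(8q_1)^{|\gamma|}\rho^{v(\gamma)} .
\]
Note that $U$ is a function of $\theta$ and $(Y_e)_{e\in K_S}$.

\begin{lemma}\label{lem:U}
For $|\alpha|\le D$ we have $\E_\theta[U\chi_\alpha]=g(\alpha)\,\E_\theta\chi_\alpha$. Moreover, $\E[\theta_1(1-U)^2]\le\rho\Delta$, and $\E[U^2\mid A_\beta]\le1+\Delta$ for every rooted $\beta$.
\end{lemma}

\begin{proof}
Given $\theta$, the $\psi_e$ are independent and centered, and $\E_\theta[\psi_e\chi_e]=\lambda\theta^e=\E_\theta\chi_e$. So
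\[
\E_\theta\Big[\chi_\alpha\prod_{e\in\gamma}\psi_e\Big]=\one_{\gamma\subseteq\alpha}\,\E_\theta\chi_\alpha ,
\]
and summing against $\mu$ proves the first claim. Next, $\E_\theta\psi_e^2\le2q_1\theta^e$. Orthogonality and Lemma~\ref{lem:mu} give
\[
\E_\theta[U^2]-1=\E_\theta[(1-U)^2]\le\sum_{\gamma\text{ dense},\ |\gamma|\le D}(8q_1)^{|\gamma|}\theta^{V(\gamma)} .
\]
Given $\theta_1=1$, or given $A_\beta$, the mean of $\theta^{V(\gamma)}$ is at most $\rho^{v(\gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}-(a)]
Let
\[
u=(1-U)\,\theta_1+U\sum_{\beta\in\cR_D}g(\beta)\,c_\beta u_\beta ,
\]
and let $|\alpha|\le D$. By Lemma~\ref{lem:U}, the first term has inner product $(1-g(\alpha))c_\alpha$ with $\chi_\alpha$. By Lemmas~\ref{lem:select} and~\ref{lem:U}, the second has inner product
\[
g(\alpha_\circ)\,c_{\alpha_\circ}\cdot g(\alpha\setminus\alpha_\circ)\,\E\chi_{\alpha\setminus\alpha_\circ}=g(\alpha)\,c_\alpha ,
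\]
where we used~\eqref{eq:c} and~\eqref{eq:gmult}. So $u$ is a certificate. With $w=\rho^2/(1-\rho)$, the same two lemmas give
\begin{equation}\label{eq:smallnorm}
\Corr_{\le D}^2\le2\Delta+2(1+\Delta)\frac\rho{1-\rho}\,\Sigma,\qquad
\Sigma=\sum_{\beta\in\cR_D}g(\beta)\lambda^{2|\beta|}w^{v(\beta)} .
\end{equation}

A crude count now suffices. For $1\le j\le D$, at most $n^k(2rD)^{rj}$ graphs have $j$ edges and $v(\cdot)=k$, and $k$ takes at most $rj$ values. Put $M=(2rD)^{2r}$. For any family of graphs with $j$ edges, it follows that
\[
\sum_\gamma z^{v(\gamma)}\le M^j\max_\gamma(nz)^{v(\gamma)}\qquad(z>0).
\]
A dense graph has $v(\gamma)<j/d$, and $n\rho=n^\xi$. A rooted graph with $g(\beta)=1$ has $j/d-1\le v(\beta)\le rj$. Also $nw\le2n^{2\xi-1}$ with $2\xi-1\le0$, and $\lambda^2\le2n^{b-2a}$. Therefore
\[
\Delta\le\sum_{j\ge1}\big(8M\,n^{\xi/d-a}\big)^j,\qquad
\Sigma\le1+n^{1-2\xi}\sum_{j\ge1}\big(2^{r+1}M\,n^{(2\xi-1)/d+b-2a}\big)^j .
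\]
If $D\le n^{\eta/(2r)}$, then $M=O(n^\eta)$, and~\eqref{eq:d} gives $\Delta=O(n^{-\eta})$ and $\Sigma=O(n^{1-2\xi})$. By~\eqref{eq:smallnorm}, $\Corr_{\le D}^2=O(n^{-\eta}+n^{-\xi})$.
\end{proof}

\section{Sparse tensor PCA}\label{sec:pca}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:pca}]
Edges are now multisets $e$ of size $r$, and a graph $\alpha$ contains $\alpha_e$ copies of $e$. Given $\theta$, the $Y_e$ are independent Gaussians. The variance $\nu_e$ of $Y_e$ is the product of the factorials of the multiplicities in $e$. Let $h_k$ be the orthonormal Hermite polynomials, and put
\[
\chi_\alpha=\prod_eh_{\alpha_e}\big(Y_e/\sqrt{\nu_e}\big),\qquad \nu(\alpha)=\prod_e\alpha_e!\,\nu_e^{\alpha_e}.
\]
Since $\E h_k(Z+x)=x^k/\sqrt{k!}$ for standard Gaussian $Z$, we have $\E_\theta\chi_\alpha=\lambda^{|\alpha|}\theta^{V(\alpha)}/\sqrt{\nu(\alpha)}$. The factorization in~\eqref{eq:c} still holds. So does Lemma~\ref{lem:select} with $U=1$: on $A_\beta$, orthonormality forces $\alpha_e=\beta_e$ for every $e$ that meets $V_1(\beta)$. The certificate $\sum_{\beta\in\cR_D}c_\beta u_\beta$ therefore gives
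\[
\Corr_{\le D}^2\le\frac\rho{1-\rho}\sum_{\beta\in\cR_D}\frac{\lambda^{2|\beta|}w^{v(\beta)}}{\nu(\beta)},\qquad w=\frac{\rho^2}{1-\rho}.
\]

Define covers as in Lemma~\ref{lem:unfold}, with images taken as multisets. A permutation that preserves a cover of $\beta$ permutes the edges of $T$ with equal images, in at most $\prod_e\beta_e!$ ways. Once this is fixed, it acts on each edge with image $e$ in at most $\nu_e$ ways. So $\beta$ has at least $(sj)!/\nu(\beta)$ covers, and Lemma~\ref{lem:unfold} holds with $w^{v(\beta)}/\nu(\beta)$ on the left. The proof ends as in Section~\ref{sec:lower-large}.
\end{proof}

\section{Estimation upper bounds}\label{sec:upper}

\subsection{Large planted sets}\label{sec:upper-large}

We prove Theorem~\ref{thm:large}-(b) together with its counterpart in Theorem~\ref{thm:pca}. In the Gaussian model we use only entries with distinct indices, and put $\chi_e=Y_e$. The constants $c,C>0$ depend only on $r$ and $\eps$, and $n$ is large.

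In both models $\chi_e=\lambda\theta^e+Z_e$, where the $Z_e$ are independent and centered given $\theta$. Their variance is $1$ outside $K_S$, and we call it $\sigma^2$ on $K_S$. Put $\Lambda=\SNR/(1+\eps)\ge1$. In the Gaussian model $\sigma^2=1$, and we put $\tau=1$. In the hypergraph model $\sigma^2\le q_1/q_0\le1+\lambda/\sqrt{q_0}$, and we put $\tau=1+\lambda/\sqrt{\Lambda q_0}$. In both cases $\sigma^2\le\Lambda\tau$, so every graph $F$ satisfies
\begin{equation}\label{eq:sigma}
\sigma^{2|F\cap K_S|}\le\Lambda^{|F|}\,\tau^{|F\cap K_S|}.
\end{equation}
Let
\[
\delta=\rho\,\tau^{1/s},\qquad \ell=\Big\lceil\frac{2\log(1/\rho)}{\log(1+\eps)}\Big\rceil,\qquad L=2\ell .
\]
In the Gaussian model $\delta=\rho$. In the hypergraph model $\delta\le\rho+C(n^sq_0)^{-1/(2s)}$, because $\lambda^2/\Lambda=(1+\eps)/(\kappa(n\rho^2)^s)$. The hypotheses and the choice of $\ell$ therefore give
\begin{equation}\label{eq:params}
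\ell^3\delta\to0,\qquad \frac{\ell^5}{n\rho}\to0,\qquad (1+\eps)^{-\ell/2}\le\rho\le\delta .
\end{equation}
Applying~\eqref{eq:maps} with $w=\rho$, we also have, uniformly in $0\le d\le2sL$,
\begin{equation}\label{eq:binom}
\E\,|S\setminus\{1\}|^d\le(n\rho+d)^d=(1+o(1))(n\rho)^d .
\end{equation}

\subsubsection{Constructing the estimator}

A \emph{branch} is a tree with $\ell$ edges, exactly one of which contains vertex $1$. Let $\cT$ be the set of unions of two branches that share only vertex $1$, and let
\[
f=\sum_{\alpha\in\cT}\chi_\alpha .
\]
This polynomial has degree $L$. The use of two long branches at the root is due to~\cite{SW25,FS26}.

A branch consists of its edge at vertex $1$ and a forest rooted at the other $s$ vertices of that edge. By Lemma~\ref{lem:forest}, there are $(s\ell)!\,\Phi(s,\ell-1)/s!$ branches on a given set of $s\ell$ further vertices. Stirling's formula and $\ell^2=o(n)$ give
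\begin{equation}\label{eq:T}
|\cT|=\frac{(n-1)_{sL}}2\Big(\frac{\ell^{\ell-1}}{s\,\ell!\,(s-1)!^{\,\ell}}\Big)^2\ge c\,\ell^{-3}(\kappa n^s)^L .
\end{equation}
Hence
\begin{equation}\label{eq:Gamma}
\Gamma:=\frac{\E[\theta_1f]^2}\rho=|\cT|^2\lambda^{2L}\rho^{2sL+1}\ge c\,\ell^{-6}\rho\,\big(\kappa^2(n\rho)^{2s}\lambda^2\big)^L .
\end{equation}
It suffices to prove that $\E[f^2]\le(1+o(1))\Gamma$.

\subsubsection{The second moment}

Expand each $\chi_\alpha$ in the variables $Z_e$. The coefficient of $\prod_{e\in F}Z_e$ in $f$ is $\lambda^{L-|F|}N_F$, where
\[
N_F=\#\{\alpha\in\cT:\ F\subseteq\alpha,\ \alpha\setminus F\subseteq K_S\}.
\]
These products are orthogonal given $\theta$, so
\begin{equation}\label{eq:parseval}
\E[f^2]=\sum_F\lambda^{2(L-|F|)}\,\E\big[\sigma^{2|F\cap K_S|}N_F^2\big].
\end{equation}
The sum runs over single forests $F$, and Lemma~\ref{lem:forest} controls both their number and $N_F$.

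\begin{lemma}\label{lem:NF}
Let $F$ be a forest on $W=V_1(F)$ with $i$ edges and $t$ components, where $1\le i<L$. Put $j=L-i$, $R=S\cap W$, $k=|R|$ and $m=|S\setminus W|$. If $N_F>0$, then
\begin{itemize}
\item[(i)] $k\ge t$ and $|F\cap K_S|\le(k-t)/s$;
\item[(ii)] $k=1$ implies $i\ge\ell$;
\item[(iii)] $x:=sj-t+1$ is nonnegative, and $N_F\le C^k\,\ell^{t-1}j^{-3/2}\kappa^j\,m^x$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha$ be counted by $N_F$. Every vertex of $W$ that lies in an edge of $\alpha\setminus F$ belongs to $R$.

(i) Since $\alpha$ is connected and $\alpha\ne F$, each component of $F$ contains such a vertex. So $F\cap K_S$ is a forest on $R$ with at least $t$ components.

(ii) If $R=\{1\}$, take a branch of $\alpha$ that contains an edge of $F$. Otherwise take a branch that avoids $R$; its edge at vertex $1$ lies in $F$, because $1\notin S$. If the chosen branch also had an edge outside $F$, then one of its edges in $F$ would meet one outside $F$ at a vertex other than $1$. That vertex would lie in $R$, which is impossible. So $F$ contains the whole branch.

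(iii) The set $X=V(\alpha)\setminus W$ has $(sL+1)-(si+t)=x$ elements, and lies in $S\setminus W$. The graph $\alpha\setminus F$ is a forest on $R\cup X$ with $k+x-sj=k-t+1$ components. Each of them meets $R$, since $\alpha$ is connected. Choosing $X$, then a set of roots in $R$, and then the forest, we obtain
\[
N_F\le\binom mx\,2^k\,(sj)!\,\Phi(k-t+1,j).
\]
Now use $(sj)!/x!\le(sL)^{t-1}$, the bound on $\Phi$, and $t\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}-(b) and of the upper bound in Theorem~\ref{thm:pca}]
We split~\eqref{eq:parseval} according to $|F|$.

\medskip\noindent\textbf{The term $F=\emptyset$.}
By symmetry, $N_\emptyset=\theta_1|\cT|\,(|S\setminus\{1\}|)_{sL}/(n-1)_{sL}$. By~\eqref{eq:binom}, this term is at most $(1+o(1))\Gamma$.

\medskip\noindent\textbf{The terms with $|F|=L$.}
Here $F\in\cT$, $N_F=1$ and $|F\cap K_S|\le|S\cap V(F)|/s$. By~\eqref{eq:sigma}, these terms total at most $|\cT|\Lambda^L(1+\delta)^{sL+1}$. By~\eqref{eq:params} and~\eqref{eq:T}, the ratio of this to $\Gamma$ is at most
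\[
C\ell^3\rho^{-1}(1+\eps)^{-L}\le C\ell^3\rho^3=o(1).
\]

\medskip\noindent\textbf{The remaining terms.}
Fix $(i,t,k)$ as in Lemma~\ref{lem:NF}. To choose $F$, pick a root for each component that does not contain vertex $1$, then $si$ further vertices, and then the forest. This gives at most
\[
n^{t-1}n^{si}\,\Phi(t,i)\le C^tn^{t-1}(\kappa n^s)^i
\]
choices. Since $t\le i+1$, we have $|W|\le ri+1$, so $R$ has at most $\binom{ri+1}k$ possible values. Each has probability at most $\rho^k$, and $m$ is independent of $R$. By Lemma~\ref{lem:NF}, \eqref{eq:sigma} and~\eqref{eq:binom}, the contribution of $(i,t,k)$ is at most
\[
C^k\cdot n^{t-1}(\kappa n^s)^i\cdot\binom{ri+1}k\rho^k\cdot\lambda^{2j}\Lambda^i\tau^{(k-t)/s}\cdot\ell^{2(t-1)}j^{-3}\kappa^{2j}(n\rho)^{2sj-2(t-1)} .
\]
Divide by~\eqref{eq:Gamma}. The factors raised to the powers $i$, $j$ and $L$ combine to $(\Lambda/\SNR)^i=(1+\eps)^{-i}$, and the ratio is at most
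\[
C^k\,\ell^6j^{-3}\binom{ri+1}k(1+\eps)^{-i}\,\delta^{k-t}\Big(\frac{\ell^2}{n\rho}\Big)^{t-1}.
\]
As $2\ell=i+j\le2ij$, we have $\ell^6j^{-3}\le\ell^3i^3$. The inequality $\binom Nk\le y^{-k}(1+y)^N$, with $(1+y)^r=(1+\eps)^{1/4}$, gives $i^3\binom{ri+1}k\le C^k(1+\eps)^{i/2}$. So the ratio is at most
\[
C\ell^3\,(1+\eps)^{-i/2}\,(C\delta)^{k-t}\Big(\frac{C\ell^2}{n\rho}\Big)^{t-1}.
\]
We sum this over $i\ge1$ and $k\ge t\ge1$. The terms with $k\ge2$ total $O(\ell^3\delta+\ell^5/(n\rho))$. The terms with $k=1$ have $i\ge\ell$ by Lemma~\ref{lem:NF}-(ii), so they total $O(\ell^3(1+\eps)^{-\ell/2})$. Both are $o(1)$ by~\eqref{eq:params}.

Thus $\Corr_{\le L}^2\ge\Gamma/\E[f^2]\ge1-o(1)$.
\end{proof}

\subsection{Small planted sets}

Assume the hypotheses of Theorem~\ref{thm:small}-(b), so that $1/s<1/b<\xi/a$. As in~\cite{DMW,FS26}, the estimator counts copies of one balanced graph. Those papers take it from a theorem of Ruci\'nski and Vince~\cite{RV88}. For our purposes Erd\H{o}s's deletion argument is enough.

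\begin{lemma}\label{lem:H}
There is a nonempty graph $H$ such that
\begin{itemize}
\item[(i)] every $B\subseteq V(H)$ meets at least $|B|/b$ edges of $H$;
\item[(ii)] every nonempty $J\subseteq H$ has $a|J|<\xi(|V(J)|-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $k_0$ so that $k/b+1<(\xi/a)(k-1)$ for all $k>k_0$. On $N$ vertices, keep each edge independently with probability $(2\,r!/b)N^{-s}$. As $N\to\infty$, the expected number of edges is $(2+o(1))N/b$, and the expected number of cycles through at most $k_0$ vertices is $O(1)$. Deleting an edge from each such cycle, we find a graph with none of them and with more than $N/b$ edges. Let $H$ be a minimal subgraph of it with $|H|>|V(H)|/b$.

If $B\ne\emptyset$, the edges that avoid $B$ form a proper subgraph of $H$. There are at most $(|V(H)|-|B|)/b$ of them, which proves (i). Minimality also gives $|J|\le|V(J)|/b+1$ for all $J\subseteq H$, which proves (ii) when $|V(J)|>k_0$. Otherwise $J$ is a forest, and $|J|\le(|V(J)|-1)/s$.
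\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}-(b)]
Let $k=|V(H)|$, and let $\cH$ be the set of copies of $H$ in $[n]$ that contain vertex $1$, so that $|\cH|=\Theta(n^{k-1})$. For $f=\sum_{\alpha\in\cH}\chi_\alpha$ we have
\[
\Gamma:=\E[\theta_1f]^2/\rho=|\cH|^2\lambda^{2|H|}\rho^{2k-1}.
\]
For $\alpha,\beta\in\cH$ put $I=V(\alpha)\cap V(\beta)$ and $J=\alpha\cap\beta$. The pairs with $I=\{1\}$ contribute at most $\Gamma$ to $\E[f^2]$.

Now let $|I|\ge2$, and condition on $B=V(\alpha\cup\beta)\setminus S$. A given value of $B$ has probability at most $\rho^{2k-|I|-|B|}$. The conditional mean of $\chi_\alpha\chi_\beta$ vanishes unless every edge of $\alpha\cup\beta$ that meets $B$ lies in $J$. In that case $B\subseteq I$, and by Lemma~\ref{lem:H}-(i) at least $|B|/b$ edges of $J$ meet $B$. These edges have $\E_\theta\chi_e^2=1$, and the other edges of $J$ have $\E_\theta\chi_e^2\le4q_1/q_0$. So the conditional mean is at most
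\[
\lambda^{2(|H|-|J|)}(4q_1/q_0)^{|J|-|B|/b}.
\]
There are $O(|\cH|^2n^{1-|I|})$ pairs with a given $|I|$, and $\lambda^2=\Theta(q_1^2/q_0)$. Relative to $\Gamma$, each of the boundedly many values of $(|I|,|J|,|B|)$ thus contributes at most a constant times
\[
(n\rho)^{1-|I|}\,q_1^{-|J|}\big(\rho^{-1}(q_0/q_1)^{1/b}\big)^{|B|}
=n^{a|J|-\xi(|I|-1)}\;n^{(a/b-\xi)|B|}.
\]
The first exponent is negative, by Lemma~\ref{lem:H}-(ii) if $J\ne\emptyset$ and trivially otherwise. The second is at most $0$. Hence $\E[f^2]\le(1+o(1))\Gamma$, and $\Corr_{\le|H|}=1-o(1)$.
\end{proof}

\appendix
\section{Counting forests}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
The case $j=0$ is trivial. For $j\ge1$ we use Pr\"ufer's code, as in~\cite{BR16}. In each edge, call the vertex nearest to $A$ the \emph{parent}, and call the set of the other $s$ vertices a \emph{block}. The blocks partition $X$, and there are $(sj)!/(j!\,s!^{\,j})$ such partitions.

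Fix a partition and order its blocks. Repeatedly delete the first block that contains no parent of a remaining block, and record its parent. This produces a word $(p_1,\dots,p_j)$ in $A\cup X$ with $p_j\in A$.

Every such word comes from exactly one forest. The $i$-th deleted block must be the first remaining block that contains none of $p_i,\dots,p_j$. One exists, because $j-i+1$ blocks remain and $p_j\in A$. Its parent $p_i$ lies in $A$ or in a block deleted later, so no cycle arises. There are $t(t+sj)^{j-1}$ words, which proves the formula.

The bound follows from $(t+sj)^{j-1}\le\eu^{t}(sj)^{j-1}$ and $j!\ge\sqrt{2\pi j}\,(j/\eu)^j$.
\end{proof}

\end{document}
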